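\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\Harm}{{\mathcal H}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\intervaloo}[1]{\mathopen]#1\mathclose[}
\newcommand{\intervalco}[1]{\mathopen[#1\mathclose[}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the nodal properties of the first eigenfunction
  of a generalized buckling problem on balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the first eigenvalue of the problem
  \begin{equation*}
    \begin{cases}
      \Delta^2 u+\kappa^2 u=-\lambda\Delta u &\text{in } B_1,\\
      u=\partial_r u=0 &\text{on } \partial B_1,
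    \end{cases}
  \end{equation*}
  on the unit ball of $\IR^N$, $N\ge2$.  De Coster, Nicaise and
  Troestler found its multiplicity and the number of nodal regions of
  its eigenfunctions by following the eigenvalue branches as $\kappa$
  varies.  We give a short proof of their theorem in which $\kappa\ge0$
  stays fixed.  The minimality of the first eigenvalue forces a family
  of Wronskians to be positive inside the ball, and all the assertions
  are deduced from this fact.
\end{abstract}

\section{Introduction}

A thin elastic film lying on a liquid wrinkles when it is
compressed~\cite{Poc}.  If the film is clamped along a circle and the
compression is small, its profile is modelled (see~\cite{DNT1}) by a
first eigenfunction of
\begin{equation}
  \label{eq:pbm}
  \begin{cases}
    \Delta^2 u+\kappa^2 u=-\lambda\Delta u &\text{in } B_1,\\
    u=\partial_r u=0 &\text{on } \partial B_1,
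  \end{cases}
\end{equation}
where $\kappa\ge0$ measures the effect of the liquid.  We study this
problem on the unit ball $B_1$ of $\IR^N$ for any $N\ge2$.  Its first
eigenvalue is
\begin{equation}
  \label{eq:lambda1}
  \lambda_1=\min_{u\in H^2_0(B_1)\setminus\{0\}}
  \frac{\int_{B_1}\bigl(\abs{\Delta u}^2+\kappa^2u^2\bigr)}
  {\int_{B_1}\abs{\nabla u}^2}.
\end{equation}

First eigenfunctions of clamped fourth order problems need not be unique
or one-signed; see~\cite{GGS} for a survey and~\cite{BP} for buckling on
annuli.  Bounds and asymptotics for $\lambda_1$ as a function of
$\kappa$ go back to Kawohl, Levine and Velte~\cite{KLV}.  De Coster,
Nicaise and Troestler~\cite{DNT1} showed that, as $\kappa$ grows, the
first eigenfunctions of~\eqref{eq:pbm} are alternately radial and odd,
and they counted the nodal regions.  Their sequel~\cite{DNT2} replaces
$\kappa^2$ by a negative number and refers to~\cite{DNT1} for the present
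case.  Antunes, Buoso and Freitas~\cite{ABF} described the eigenvalue
branches on balls through the Robin Laplacian and obtained their
asymptotics.

The only proof of the result of~\cite{DNT1} that we know is the original
one.  It constructs all the eigenvalue branches by the implicit function
theorem, computes their limits, locates their crossings and checks that
the relevant ones are transversal.  The nodal count then requires a
further monotonicity property of the branches and maximum principles on
annuli and annular sectors.  This gives information on higher
eigenvalues, which we do not seek.  Our aim is to show that none of
these steps is needed for the first one.

We fix $\kappa$ and write the equation at $\lambda=\lambda_1$ as
$(\Delta+a^2)(\Delta+b^2)u=0$.  For each degree $k$ of spherical
harmonics, the two factors give two radial profiles $f_k$ and $g_k$.
Their Wronskian $W_k$ cannot vanish at a radius smaller than~$1$, since
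there would then be a minimizer of~\eqref{eq:lambda1} with compact
support in $B_1$.  Thus $W_k>0$ on $\intervaloo{0,1}$ \emph{for all $k$
  at once}.  The inequalities $W_k(1)\ge0$ select the degrees that occur
in the first eigenspace, and the monotonicity of $g_k/f_k$ counts the
zeros.

The ingredients have a history.  The factorization and the separation of
variables are those of~\cite{DNT1}.  So are, up to normalization, the
identities \eqref{eq:w1}--\eqref{eq:w3} below (see the proofs of
Lemma~4.7 and Proposition~4.14 there); their analogues for the vibrating
plate are in~\cite[Section~3]{LM}.  That the two profiles satisfy a
common boundary condition is the starting point of~\cite{ABF}.  The
nonvanishing of $W_k$ is an instance of Jacobi's condition on conjugate
points (see~\cite{LN} for conjugate points of fourth order equations),
and we count zeros as in Sturm's separation theorem.  Our contribution
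is to use Jacobi's condition in all degrees simultaneously, in place of
the study of the branches.  No result of these papers is assumed.

Section~\ref{sec:prelim} separates the variables.  In
Section~\ref{sec:first} we prove that the Wronskians are positive and
determine the first eigenspace.  Section~\ref{sec:nodal} contains the
nodal count, and Section~\ref{sec:ext} explains why the argument also
covers the first eigenfunction in~\cite{DNT2}.  The textbook facts on
Bessel functions that we use are listed in the appendix.

To state the theorem, let $J_\nu$ be the Bessel function of the first
kind, let $j_{\nu,n}$ be its $n$-th positive zero, and set, for
$k\in\IN=\{0,1,\dots\}$,
\begin{equation*}
  \nu_k:=k+\frac{N-2}{2},\qquad \psi_k(z):=z^{-\nu_k}J_{\nu_k}(z).
\end{equation*}
Let $\alpha_{k,1}$ be the smallest root in
$\intervaloo{\sqrt\kappa,+\infty}$ of
\begin{equation*}
  F_k(\alpha):=\frac{\kappa}{\alpha}\,
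  \psi_k'\Bigl(\frac{\kappa}{\alpha}\Bigr)\psi_k(\alpha)
  -\alpha\,\psi_k'(\alpha)\,\psi_k\Bigl(\frac{\kappa}{\alpha}\Bigr)
\end{equation*}
(the proof shows that it exists whenever it is used), and let
\begin{equation*}
  R_{k,1}(r):=r^k\Bigl(c\,\psi_k(\alpha_{k,1}r)
  +d\,\psi_k\Bigl(\frac{\kappa}{\alpha_{k,1}}r\Bigr)\Bigr),
\end{equation*}
with $(c,d)\ne(0,0)$ such that $R_{k,1}(1)=R_{k,1}'(1)=0$.  For
$\kappa>0$, $F_k$ and $R_{k,1}$ are the functions of~\cite{DNT1} up to
constant factors; our normalization also makes sense for $\kappa=0$.
The first three items below are Theorems~1.1 and~6.1 of~\cite{DNT1}, and
the last one is, for $N=2$, its Theorem~4.18.

\begin{Thm}
  \label{thm:main}
  Let $N\ge2$ and $\kappa\ge0$.
  \begin{enumerate}
  \item If $\kappa\in\intervalco{0,\,j_{\nu_0,1}j_{\nu_0,2}}$, then
    $\lambda_1=\alpha_{0,1}^2+\kappa^2/\alpha_{0,1}^2$ is simple.  Its
    eigenfunction $R_{0,1}(\abs{x})$ does not vanish in $B_1$, and
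    $\abs{R_{0,1}}$ is strictly decreasing on $[0,1]$.

  \item If $\kappa\in\intervaloo{j_{\nu_1,n}j_{\nu_1,n+1},\,
      j_{\nu_0,n+1}j_{\nu_0,n+2}}$ with $n\ge1$, then
    $\lambda_1=\alpha_{0,1}^2+\kappa^2/\alpha_{0,1}^2$ is simple.  Its
    eigenfunction $R_{0,1}(\abs{x})$ has $n+1$ nodal regions.

  \item If $\kappa\in\intervaloo{j_{\nu_0,n+1}j_{\nu_0,n+2},\,
      j_{\nu_1,n+1}j_{\nu_1,n+2}}$ with $n\ge0$, then
    $\lambda_1=\alpha_{1,1}^2+\kappa^2/\alpha_{1,1}^2$ has
    multiplicity~$N$.  Its eigenfunctions are
    $R_{1,1}(\abs{x})\,S(x/\abs{x})$, with $S$ a spherical harmonic of
    degree~$1$.  The function $R_{1,1}$ has exactly $n$ zeros in
    $\intervaloo{0,1}$, all simple, and each eigenfunction has $2(n+1)$
    nodal regions.

  \item Let $n\ge1$.  If $\kappa=j_{\nu_0,n}j_{\nu_0,n+1}$, the first
    eigenspace is spanned by the functions
    $R_{k,1}(\abs{x})\,S(x/\abs{x})$ with $S$ a spherical harmonic of
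    degree $k\in\{0,1\}$.  If $\kappa=j_{\nu_1,n}j_{\nu_1,n+1}$, the
    same holds with $k\in\{0,1,2\}$.
  \end{enumerate}
\end{Thm}

Throughout, $\Harm_k$ denotes the space of homogeneous harmonic
polynomials of degree~$k$.  We merge the zeros of $\psi_0$ and $\psi_1$
by setting
\begin{equation*}
  z_0:=0,\quad z_{2n-1}:=j_{\nu_0,n},\quad z_{2n}:=j_{\nu_1,n}
  \quad(n\ge1),\qquad \kappa_m:=z_mz_{m+2}\quad(m\ge0).
\end{equation*}
By~\eqref{A:zeros}, both $(z_m)$ and $(\kappa_m)$ increase strictly to
$+\infty$.  The $\kappa_m$ are the endpoints of the intervals in
Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

From now on $\kappa\ge0$ is fixed.  As usual, the minimizers
of~\eqref{eq:lambda1} are exactly the eigenfunctions for $\lambda_1$;
they are smooth on $\overline{B_1}$, and the eigenspace is finite
dimensional (see e.g.~\cite{GGS}).  We shall use twice the following
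consequence of the Fourier transform: if $p$ is a nonzero polynomial,
\begin{equation}
  \label{eq:Fourier}
  u\in L^2(\IR^N)\ \text{ and }\ p(\Delta)u=0\text{ in }\IR^N
  \quad\Longrightarrow\quad u=0.
\end{equation}

A minimizer $u$, extended by zero, belongs to $H^2(\IR^N)$.  Hence,
by~\eqref{eq:Fourier},
\begin{equation*}
  (\lambda_1-2\kappa)\int_{\IR^N}\abs{\nabla u}^2
  =\int_{\IR^N}(\Delta u+\kappa u)^2>0.
\end{equation*}
So $\lambda_1>2\kappa$, and there are unique numbers $0\le a<b$ with
\begin{equation*}
  a^2+b^2=\lambda_1,\qquad ab=\kappa.
\end{equation*}
For $\lambda=\lambda_1$, the equation in~\eqref{eq:pbm} reads
\begin{equation}
  \label{eq:factor}
  (\Delta+a^2)(\Delta+b^2)u=0.
\end{equation}
We define
\begin{gather*}
  f_k(r):=\psi_k(ar),\qquad g_k(r):=\psi_k(br),\qquad
  W_k:=f_k'g_k-f_kg_k',\\
  K:=\{k\in\IN\mid W_k(1)=0\}.
\end{gather*}
Note that $f_k(0)=g_k(0)>0$ and that neither $f_k$ nor $g_k$ has a
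double zero.  By~\eqref{A:ode},
\begin{equation}
  \label{eq:Lagrange}
  r^{2\nu_k+1}W_k(r)=(b^2-a^2)\int_0^r s^{2\nu_k+1}f_k(s)g_k(s)\intd s,
\end{equation}
and, for $P\in\Harm_k$, the functions $f_k(\abs{x})P(x)$ and
$g_k(\abs{x})P(x)$ are annihilated by $\Delta+a^2$ and $\Delta+b^2$
respectively.  In particular they are linearly independent on every ball
if $P\ne0$.

Suppose that $W_k(\rho)=0$ for some $\rho>0$.  Then a nontrivial linear
combination $y$ of $f_k$ and $g_k$, unique up to a factor, satisfies
$y(\rho)=y'(\rho)=0$.  For $P\in\Harm_k\setminus\{0\}$,
\begin{equation}
  \label{eq:clamped}
  u(x):=y(\abs{x})P(x)
\end{equation}
is then a nontrivial solution of~\eqref{eq:factor} in $B_\rho$ with
$u=\partial_ru=0$ on $\partial B_\rho$.  When $k\in K$ and $\rho=1$, we
write $y_k$ for this function~$y$.

\begin{Lem}
  \label{lem:eigenspace}
  The set $K$ is not empty, and the first eigenspace is spanned by the
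  functions $y_k(\abs{x})P(x)$ with $k\in K$ and $P\in\Harm_k$.  For
  $k\in K$, we have $\alpha_{k,1}=b$ and, up to a factor,
  $R_{k,1}(r)=r^ky_k(r)$.
\end{Lem}

\begin{proof}
  We have just seen that these functions belong to the first eigenspace.
  Conversely, a first eigenfunction $u$ splits as
  \begin{equation*}
    (b^2-a^2)\,u=(\Delta+b^2)u-(\Delta+a^2)u,
  \end{equation*}
  where the two terms are smooth and are annihilated by $\Delta+a^2$ and
  $\Delta+b^2$ respectively.  Their coefficients along a spherical
  harmonic of degree $k$ solve the corresponding radial equations and
  are bounded near $r=0$, so they are multiples of $r^kf_k$ and
  $r^kg_k$.  The coefficient of $u$ is therefore $r^ky$, where $y$ is a
  linear combination of $f_k$ and $g_k$ with $y(1)=y'(1)=0$.  It is zero
  if $k\notin K$, and a multiple of $r^ky_k$ if $k\in K$.  The first
  assertion follows from the completeness of spherical harmonics.

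  If $k\in K$, then $b>\sqrt\kappa$ and $F_k(b)=W_k(1)=0$.  For any root
  $\alpha>\sqrt\kappa$ of $F_k$, the construction~\eqref{eq:clamped}
  with $(\kappa/\alpha,\alpha)$ in place of $(a,b)$ shows that
  $\alpha^2+\kappa^2/\alpha^2$ is an eigenvalue, hence is at least
  $\lambda_1=b^2+\kappa^2/b^2$.  As this expression increases strictly
  with $\alpha>\sqrt\kappa$, we get $\alpha\ge b$.
\end{proof}

\section{The first eigenvalue and its eigenspace}
\label{sec:first}

The whole proof rests on the next statement.

\begin{Prop}
  \label{prop:W}
  For every $k\in\IN$, $W_k>0$ on $\intervaloo{0,1}$.
\end{Prop}

\begin{proof}
  By~\eqref{eq:Lagrange}, $W_k(r)>0$ for small $r>0$.  Suppose that
  $W_k(\rho)=0$ with $0<\rho<1$.  Let $u$ be given by~\eqref{eq:clamped}
  in $B_\rho$ and be zero elsewhere.  Then $u\in H^2_0(B_1)$.
  Multiplying~\eqref{eq:factor} by $u$ and integrating by parts over
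  $B_\rho$, we see that $u$ is a minimizer of~\eqref{eq:lambda1}.  So
  $u$ solves~\eqref{eq:factor} in $B_1$ and, having compact support in
  $B_1$, in all of $\IR^N$.  This contradicts~\eqref{eq:Fourier}.
\end{proof}

It follows that $f_k$ and $g_k$ have no common zero in
$\intervaloo{0,1}$ and that, away from the zeros of $f_k$, the quotient
$q_k:=g_k/f_k$ satisfies
\begin{equation}
  \label{eq:q}
  q_k'=-W_k/f_k^2<0\qquad\text{in }\intervaloo{0,1}.
\end{equation}

\begin{Lem}
  \label{lem:t}
  Let $k\in\IN$.
  \begin{enumerate}
  \item The function $\psi_k$ has at most one zero in $\intervalco{a,b}$.
  \item If $k\in K$, there is a number $t_k<0$ such that
    \begin{equation*}
      g_k(1)=t_kf_k(1),\qquad g_k'(1)=t_kf_k'(1),\qquad
      \lim_{r\to1}q_k(r)=t_k.
    \end{equation*}
    In particular, we can and do take $y_k=g_k-t_kf_k$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  By~\eqref{eq:q} and Rolle's theorem, $f_k$ vanishes between any two
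  zeros of $g_k$ in $\intervaloo{0,1}$.  So $g_k$ has at most one more
  zero than $f_k$ in this interval.  In other words, $\psi_k$ has at
  most one more zero in $\intervaloo{0,b}$ than in $\intervaloo{0,a}$,
  which is the first claim.

  If $k\in K$, the nonzero vectors $(f_k(1),f_k'(1))$ and
  $(g_k(1),g_k'(1))$ are proportional.  This defines $t_k\ne0$, and
  $q_k(r)\to t_k$ as $r\to1$ (by l'H\^opital's rule if $f_k(1)=0$).  If
  $t_k$ were positive, then $f_kg_k>0$ on some interval
  $\intervaloo{1-\varepsilon,1}$.  By~\eqref{eq:Lagrange}, the positive
  function $r^{2\nu_k+1}W_k$ would increase there and could not vanish
  at $r=1$.
\end{proof}

We now compare the different degrees at $r=1$.  Set
\begin{equation*}
  a_k:=\psi_k(a),\qquad b_k:=\psi_k(b),\qquad w_k:=W_k(1).
\end{equation*}
Proposition~\ref{prop:W} gives $w_k\ge0$ for all $k$.  By \eqref{A:up}
and~\eqref{A:down},
\begin{equation*}
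  f_k'(1)=-a^2a_{k+1},\qquad f_{k+1}'(1)=a_k-2\nu_{k+1}a_{k+1},
\end{equation*}
and likewise for $g_k$ and $g_{k+1}$.  Therefore
\begin{align}
  w_k&=b^2a_kb_{k+1}-a^2a_{k+1}b_k, \label{eq:w1}\\
  w_{k+1}&=a_kb_{k+1}-a_{k+1}b_k, \label{eq:w2}
\end{align}
and Lemma~\ref{lem:t} shows that, for $k\in K$,
\begin{equation}
  \label{eq:prop}
  b_k=t_ka_k,\qquad b^2b_{k+1}=t_ka^2a_{k+1},\qquad
  b_{k-1}=t_ka_{k-1}\quad(\text{if }k\ge1).
\end{equation}
Moreover, replacing $a_k$ and $b_k$ in~\eqref{eq:w1} by means
of~\eqref{A:three} and using~\eqref{eq:w2}, we find, for all $k$,
\begin{equation}
  \label{eq:w3}
  w_k=a^2b^2w_{k+2}+2\nu_{k+1}(b^2-a^2)\,a_{k+1}b_{k+1}.
\end{equation}

\begin{Lem}
  \label{lem:K}
  The set $K$ is contained in $\{0,1,2\}$ and contains $0$ or $1$.
  Furthermore:
  \begin{enumerate}
  \item $2\in K$ if and only if $a_1=b_1=0$, and then $K=\{0,1,2\}$;
  \item if $0\in K$ then $a_0a_1\ge0$, and if $1\in K$ then
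    $a_0a_1\le0$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  If $k+2\in K$, then \eqref{eq:w3} and~\eqref{eq:prop} give
  \begin{equation*}
    0\le w_k=2\nu_{k+1}(b^2-a^2)\,t_{k+2}\,a_{k+1}^2.
  \end{equation*}
  As $t_{k+2}<0$, we get $a_{k+1}=0$ and, by~\eqref{eq:prop},
  $b_{k+1}=0$.  Conversely, if $a_{k+1}=b_{k+1}=0$, then
  $k,k+1,k+2\in K$ by \eqref{eq:w1} and~\eqref{eq:w2}.  If $k+2\in K$
  with $k\ge1$, we can thus repeat the argument with $k+1\in K$ and
  obtain $a_k=a_{k+1}=0$, which~\eqref{A:zeros} excludes.  Since
  $K\ne\emptyset$, this proves everything except the last item.

  For that one, we insert~\eqref{eq:prop} in \eqref{eq:w2}
  and~\eqref{eq:w1}:
  \begin{align*}
    0\in K&\quad\Longrightarrow\quad
    0\le w_1=-t_0\,(1-a^2/b^2)\,a_0a_1,\\
    1\in K&\quad\Longrightarrow\quad
    0\le w_0=t_1\,(b^2-a^2)\,a_0a_1.
  \end{align*}
  It remains to recall that $t_k<0$ for $k\in K$.
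\end{proof}

\begin{Thm}
  \label{thm:K}
  \begin{enumerate}
  \item If $\kappa=0$, then $a=0$ and $K=\{0\}$.
  \item If $\kappa\in\intervaloo{\kappa_m,\kappa_{m+1}}$ with $m\ge0$,
    then $a\in\intervaloo{z_m,z_{m+1}}$.  Moreover $K=\{0\}$ for $m$
    even and $K=\{1\}$ for $m$ odd.
  \item If $\kappa=\kappa_m$ with $m\ge1$, then $a=z_m$ and $b=z_{m+2}$.
    Moreover $K=\{0,1\}$ for $m$ odd and $K=\{0,1,2\}$ for $m$ even.
  \end{enumerate}
\end{Thm}

\begin{proof}
  If $\kappa=0$, then $a=0$ and $a_0a_1>0$, so $K=\{0\}$ by
  Lemma~\ref{lem:K}.

  Let $\kappa>0$, so that $a>0$.  Since $K$ contains $0$ or $1$,
  \eqref{eq:prop} shows that, for $i=0$ and $i=1$, $\psi_i(b)$ is a
  negative multiple of $\psi_i(a)$.  We distinguish two cases according
  to the position of~$a$.
  \begin{itemize}
  \item Suppose $a\in\intervaloo{z_m,z_{m+1}}$.  Then $\psi_0$ and
    $\psi_1$ both take opposite nonzero signs at $a$ and $b$.  By
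    Lemma~\ref{lem:t}, each of them has exactly one zero in
    $\intervaloo{a,b}$.  Hence $b\in\intervaloo{z_{m+2},z_{m+3}}$ and
    $\kappa=ab\in\intervaloo{\kappa_m,\kappa_{m+1}}$.  As $a_0a_1$ has
    the sign of $(-1)^m$, Lemma~\ref{lem:K} gives $K=\{0\}$ for $m$ even
    and $K=\{1\}$ for $m$ odd.

  \item Suppose $a=z_m$ with $m\ge1$.  Then $a$ is a zero of $\psi_0$ or
    of $\psi_1$, and $b$ is a zero of the same function.  By
    Lemma~\ref{lem:t} it is the next one, so $b=z_{m+2}$ and
    $\kappa=\kappa_m$.  For $m$ even, $a_1=b_1=0$ and $K=\{0,1,2\}$.
    For $m$ odd, $a_0=b_0=0$ and $a_1\ne0$, so $K=\{0,1\}$ by
    \eqref{eq:w1}, \eqref{eq:w2} and Lemma~\ref{lem:K}.
  \end{itemize}
  These cases exhaust the possible values of $a>0$ and lead to pairwise
  disjoint sets of values of $\kappa$.  The position of $\kappa$
  therefore determines which case occurs.
\end{proof}

\section{Nodal regions of the first eigenfunction}
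\label{sec:nodal}

Both results of this section are read from the monotonicity~\eqref{eq:q}.

\begin{Prop}
  \label{prop:zeros}
  Let $k\in K$ and let $n$ be the number of zeros of $\psi_k$ in
  $\intervaloo{0,a}$.  Then $y_k$ has exactly $n$ zeros in
  $\intervaloo{0,1}$, and they are simple.
\end{Prop}

\begin{proof}
  Since $f_k'y_k-f_ky_k'=W_k>0$ in $\intervaloo{0,1}$, the zeros of
  $y_k$ in this interval are simple and are not zeros of $f_k$.  They
  are thus the solutions of $q_k(r)=t_k$.

  The $n$ zeros of $f_k$ cut $\intervaloo{0,1}$ into $n+1$ intervals, on
  each of which $q_k$ is strictly decreasing.  At each of these zeros
  $g_k\ne0$, so $q_k$ tends to $-\infty$ from the left and to $+\infty$
  from the right.  As $q_k(0)=1>t_k$, the value $t_k$ is taken exactly
  once in each of the first $n$ intervals.  It is not taken in the last
  one, where $q_k$ decreases to the limit $t_k$.
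\end{proof}

\begin{Prop}
  \label{prop:decreasing}
  If $0\le\kappa\le\kappa_1$, then $y_0'<0$ on $\intervaloo{0,1}$ and
  $y_0>0$ on $\intervalco{0,1}$.
\end{Prop}

\begin{proof}
  By Theorem~\ref{thm:K}, $0\in K$ and $a<z_2=j_{\nu_1,1}$, so $f_1>0$
  on $[0,1]$.  Formula~\eqref{A:up} gives
  \begin{equation*}
    y_0'(r)=-r\,f_1(r)\,\bigl(b^2q_1(r)-t_0a^2\bigr).
  \end{equation*}
  The last factor is strictly decreasing by~\eqref{eq:q}, and it
  vanishes at $r=1$ because $y_0'(1)=0$.  Hence it is positive on
  $\intervaloo{0,1}$.  We conclude using $y_0(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:eigenspace} and Theorem~\ref{thm:K} give the formulas
  for $\lambda_1$ and the eigenspaces in all four items.  The rest of
  item~1 is Proposition~\ref{prop:decreasing}.

  In item~2, $\kappa\in\intervaloo{\kappa_{2n},\kappa_{2n+1}}$, so
  $j_{\nu_1,n}<a<j_{\nu_0,n+1}$ and $\psi_0$ has $n$ zeros in
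  $\intervaloo{0,a}$.  By Proposition~\ref{prop:zeros} and since
  $y_0(0)>0$, the nodal set of $y_0(\abs{x})$ in $B_1$ consists of $n$
  concentric spheres.  They leave $n+1$ regions.

  In item~3, $\kappa\in\intervaloo{\kappa_{2n+1},\kappa_{2n+2}}$, so
  $j_{\nu_0,n+1}<a<j_{\nu_1,n+1}$ and $\psi_1$ has $n$ zeros in
  $\intervaloo{0,a}$.  Hence $R_{1,1}$ has exactly $n$ zeros in
  $\intervaloo{0,1}$, all simple.  An eigenfunction has the form
  $y_1(\abs{x})\,e\cdot x$ with $e\in\IR^N\setminus\{0\}$.  It vanishes
  exactly on $n$ concentric spheres and on a hyperplane through the
  origin, which leave $2(n+1)$ regions.
\end{proof}

\section{Extension to a negative coefficient}
\label{sec:ext}

Replace $\kappa^2$ in \eqref{eq:pbm} and~\eqref{eq:lambda1} by a number
$\mu<0$, as in~\cite{DNT2}.  Then~\eqref{eq:factor} holds with
$a^2+b^2=\lambda_1$, $a^2b^2=\mu$ and $a^2<0<b^2$.  By~\eqref{A:series},
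every $f_k$ is real and positive.  The description of the eigenspace in
Lemma~\ref{lem:eigenspace}, Proposition~\ref{prop:W}, the second part of
Lemma~\ref{lem:t} and the formulas \eqref{eq:w1}--\eqref{eq:prop} hold
with the same proofs.  If some $k\ge1$ belonged to $K$, we would have
\begin{equation*}
  0\le w_{k-1}=t_k\,(b^2-a^2)\,a_{k-1}a_k<0.
\end{equation*}
So $K=\{0\}$, and the proof of Proposition~\ref{prop:decreasing} applies
because $f_1>0$.  We recover the result of~\cite{DNT2} that $\lambda_1$
is simple, with a positive, radial and radially decreasing
eigenfunction.

\appendix
\section{Appendix: Bessel functions}

The following classical facts are taken from
\cite[\S\S10.2, 10.6, 10.21]{DLMF} and rewritten in terms of $\psi_k$.

\subsection*{Series and recurrence relations}

The function $\psi_k$ is entire and even, with $\psi_k(0)>0$:
\begin{equation}
  \label{A:series}
  \psi_k(z)=2^{-\nu_k}\sum_{i=0}^\infty
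  \frac{(-z^2/4)^i}{i!\,\Gamma(\nu_k+i+1)}.
\end{equation}
It satisfies
\begin{align}
  \psi_k'(z)&=-z\,\psi_{k+1}(z), \label{A:up}\\
  z\,\psi_{k+1}'(z)&=\psi_k(z)-2\nu_{k+1}\psi_{k+1}(z), \label{A:down}\\
  \psi_k(z)&=2\nu_{k+1}\psi_{k+1}(z)-z^2\psi_{k+2}(z). \label{A:three}
\end{align}

\subsection*{Differential equation}

For any constant $c$, the function $y(r)=\psi_k(cr)$ solves
\begin{equation}
  \label{A:ode}
  y''+\frac{2\nu_k+1}{r}\,y'+c^2y=0.
\end{equation}
For $P\in\Harm_k\setminus\{0\}$, this equation is equivalent to
$(\Delta+c^2)\bigl(y(\abs{x})P(x)\bigr)=0$.  The multiples of
$\psi_k(cr)$ are its only solutions for which $r^ky$ is bounded near
$r=0$.

\subsection*{Zeros}

The positive zeros $j_{\nu_k,n}$ of $\psi_k$ are simple, tend to
$+\infty$ with $n$, and interlace with those of $\psi_{k+1}$:
\begin{equation}
  \label{A:zeros}
  0<j_{\nu_k,1}<j_{\nu_{k+1},1}<j_{\nu_k,2}<j_{\nu_{k+1},2}<\cdots
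\end{equation}

\begin{thebibliography}{10}

\bibitem{ABF}
P.~R.~S. Antunes, D.~Buoso, and P.~Freitas.
\newblock On the behaviour of clamped plates under large compression.
\newblock arXiv:1907.05052, 2019.

\bibitem{BP}
D.~Buoso and E.~Parini.
\newblock The buckling eigenvalue problem in the annulus.
\newblock arXiv:1910.11572, 2019.

\bibitem{DNT1}
C.~De~Coster, S.~Nicaise, and C.~Troestler.
\newblock Nodal properties of eigenfunctions of a generalized buckling
  problem on balls.
\newblock {\em Positivity}, 19:843--875, 2015.  arXiv:1408.6180.

\bibitem{DNT2}
C.~De~Coster, S.~Nicaise, and C.~Troestler.
\newblock Spectral analysis of a generalized buckling problem on a ball.
\newblock {\em Positivity}, 21:1319--1340, 2017.  arXiv:1610.04840.

\bibitem{GGS}
F.~Gazzola, H.-C. Grunau, and G.~Sweers.
\newblock {\em Polyharmonic Boundary Value Problems}, volume 1991 of
  Lecture Notes in Mathematics.
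\newblock Springer, 2010.

\bibitem{KLV}
B.~Kawohl, H.~A. Levine, and W.~Velte.
\newblock Buckling eigenvalues for a clamped plate embedded in an
  elastic medium and related questions.
\newblock {\em SIAM J. Math. Anal.}, 24:327--340, 1993.

\bibitem{LN}
W.~Leighton and Z.~Nehari.
\newblock On the oscillation of solutions of self-adjoint linear
  differential equations of the fourth order.
\newblock {\em Trans. Amer. Math. Soc.}, 89:325--377, 1958.

\bibitem{LM}
Y.~Lvovsky and D.~Mangoubi.
\newblock Bounded multiplicity for eigenvalues of a circular vibrating
  clamped plate.
\newblock arXiv:1907.12855, 2019.

\bibitem{DLMF}
{\em NIST Digital Library of Mathematical Functions}.
\newblock \url{https://dlmf.nist.gov}.

\bibitem{Poc}
L.~Pocivavsek et al.
\newblock Stress and fold localization in thin elastic membranes.
\newblock {\em Science}, 320:912--916, 2008.

\end{thebibliography}

\end{document}
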